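\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\defterm}[1]{{\em #1}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\isom}{\cong}

\begin{document}
\title[Pseudosimilar vertices and a counter game]
{Mutually pseudosimilar vertices and a counter game on the binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pseudosimilar vertices, graph reconstruction, pseudogroup, parity check code}
\subjclass[2020]{Primary 05C60; Secondary 05C25, 20B25}

\begin{abstract}
Several vertices of a graph are mutually pseudosimilar if deleting any one
of them leaves the same graph up to isomorphism, although no automorphism
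carries one of them to another.  For every power of two $k\geq16$ we
construct a graph on $k+(4k-2)\log_2k$ vertices that has $k$ mutually
pseudosimilar vertices.  The least possible order of such a graph is
therefore $k^{1+o(1)}$.  The construction is a game with two-sided counters
and a moving hole, reminiscent of the pseudogroup $M_{13}$.  A second version
gives $k$ mutually pseudosimilar vertices of any fixed degree~$D$ in a graph
of order $O(k^{1+1/D})$.  Both bounds are optimal up to a constant factor
under a locality condition.  Without that condition, a factor of order
$\log k$ remains between the upper and lower bounds for the least order.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{intro-section}

The \defterm{cards} of a graph $G$ are the subgraphs $G-u$ obtained by
deleting one vertex.  Two vertices in the same orbit of the automorphism
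group have isomorphic cards.  The converse is false, as Harary and Palmer
observed~\cite{HP}, and two vertices that have isomorphic cards but lie in
different orbits are called \defterm{pseudosimilar}.  Such vertices are a
well-known obstacle in work on the Reconstruction Conjecture.

Let $f(k)$ be the least order of a graph containing $k$ vertices, every two
of which are pseudosimilar.  Kimble, Schwenk and Stockmeyer~\cite{KSS}
showed in 1981 that $f(k)$ is finite, by encoding a transitive tournament
in a graph of order $O(k^2)$.  How small $f(k)$ can be has been studied
since then; see \cite{Lauri97}, \cite{Lauri03} and~\cite{LS}.  The question
is restated as an open problem in~\cite[Problem~2.1]{JJSS}.  To the best of
our knowledge, no earlier construction uses fewer than a constant times
$k^{3/2}$ vertices.

We shall prove that
$$
k \ \leq\ f(k) \ \leq\ 8k\log_2k+10k \qquad (k\geq 9).
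$$
The growth exponent of $f$ is thus equal to~$1$.  Put the other way round,
a graph of order~$n$ can have more than $n/(8\log_2n+10)$ mutually
pseudosimilar vertices for all large~$n$.  We do not decide whether $f(k)$
is linear in~$k$.

We take the image of a hole from the game $M_{13}$, as analysed by Conway, Elkies and
Martin~\cite{CEM}.  There a hole travels over the projective plane of
order~$3$, and each location~$p$ of the hole has its own subcode $\C_p$ of
one fixed code.  A move from $p$ to~$q$ turns some counters over and
carries $\C_p$ to $\C_q$.  All thirteen locations therefore look alike,
although the moves form only a pseudogroup.  Pseudosimilarity calls for the
same phenomenon: the hole is the deleted vertex, and the isomorphisms
between cards must fail to come from a group acting on the whole graph.

In Section~\ref{game-section} we set up a game on a binary tree with $k$
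leaves, each carrying $\log_2k$ two-sided counters, and we attach a graph
to each position.  In Section~\ref{code-section} we show that the moves are
governed by a parity check code.  Every nontrivial translation of the
leaves has to be paid for by turning counters over.  When one vertex is
missing, the whole payment can be made at the hole, where nothing records
it.  This gives the bound on $f(k)$.

The pseudosimilar vertices of Section~\ref{code-section} have degree
$3\log_2k$.  In Section~\ref{socket-section} we modify the game so that
they have any prescribed degree~$D$, at the cost of $O(k^{1+1/D})$ vertices
in all.  The exponent is less than $3/2$ as soon as $D\geq3$.

In Section~\ref{overlap-section} we ask whether these bounds can be
improved.  They cannot, except by a constant factor, if each vertex of the
graph is affected by the refilling of only boundedly many holes.

Two ingredients besides the image of a hole from~\cite{CEM} are borrowed.  The
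four-vertex gates that add bits are a form of the gadgets of Cai, F\"urer
and Immerman~\cite{CFI}.  The general plan of producing pseudosimilar
vertices by spoiling the symmetry of a highly symmetric graph is that of
Godsil and Kocay~\cite{GK}, and it was developed for large pseudosimilar
sets by Lauri (see~\cite{Lauri03}).  A travelling gap also appears in recent
work of Ivanov~\cite{Ivanov}, on the different question of how long
pseudosimilarity can persist under successive deletions.  Our proofs do not
depend on any of these papers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The board and the positions of the game} \label{game-section}
\subsection{Pseudosimilar vertices}

All graphs are finite, simple and undirected.  We write $N(u)$ for the set
of neighbours of a vertex~$u$.

\begin{defn} \label{define-pseudo}
The vertices of a set $U$ are \defterm{mutually pseudosimilar} in $G$ if,
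for all distinct $u,v\in U$,
\begin{enumerate}
\item $G-u\isom G-v$, and
\item no automorphism of $G$ sends $u$ to $v$.
\end{enumerate}
\end{defn}

Every subset of $U$ inherits this property.  Counting the edges of the
cards shows that all vertices of $U$ have the same degree.  We also note
that an isomorphism $G-u\to G-v$ extends to an automorphism of $G$
precisely when it carries $N(u)$ onto $N(v)$.

\subsection{The board}

Fix an integer $d\geq2$, and put $\Omega=\Ff_2^d$ and $k=2^d$.  We call the
elements of $\Omega$ \defterm{sites}.  They are the leaves of the binary
tree whose nodes are the binary words of length at most~$d$.  The root is
the empty word~$\emptyset$, and the children of a word $w$ of length
$|w|<d$ are $w0$ and~$w1$.

For $t=(t_1,\dots,t_d)\in\Omega$ and a word $w$ of length~$l$, let $w+t$
be the word obtained by adding $(t_1,\dots,t_l)$ to~$w$.  This translation
is an automorphism of the tree, since
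\begin{equation} \label{translate-child}
wb+t \ =\ (w+t)(b+t_{l+1}) \qquad (b\in\Ff_2,\ l<d).
\end{equation}
For $a=(a_0,a_1)\in\Ff_2^2$ we write $\bar a=a_0+a_1$.

\begin{defn} \label{define-board}
The \defterm{board} $H$ is the graph with the following vertices:
\begin{itemize}
\item a \defterm{gate} $g_j(w;a)$ for each $1\leq j\leq d$, each word $w$
with $|w|<d$, and each $a\in\Ff_2^2$;
\item a \defterm{pole} $r_j^\epsilon$ for each $1\leq j\leq d$ and each
$\epsilon\in\Ff_2$.
\end{itemize}
Its edges are given by
\begin{align}
g_j(w;a)\sim g_j(wb;a') &\iff a_b=\bar a'
  \qquad (|w|\leq d-2), \label{edge-gates}\\
r_j^\epsilon\sim g_j(\emptyset;a) &\iff \epsilon=\bar a. \label{edge-root}
\end{align}
\end{defn}

One should think of $g_j(w;a)$ as receiving the bits $a_0,a_1$ from the two
children of~$w$ and passing their sum upward.  The board then consists of
$d$ circuits, each of which adds $k$ bits.  It has
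$4d(k-1)+2d=d(4k-2)$ vertices.

\subsection{Positions}

We place $d$ two-sided counters at every site.  A \defterm{position} is a
function $c:\Omega\to\Ff_2^d$, where the coordinate $c(x)_j$ tells which
side of the $j$th counter at $x$ is uppermost.

\begin{defn} \label{define-position}
The graph $G(c)$ is obtained from $H$ by adding one vertex $u_x$, called a
\defterm{peg}, for each site~$x$, together with the edges
\begin{align}
u_{wb}\sim g_j(w;a) &\iff a_b=c(wb)_j
  \qquad (|w|=d-1), \label{edge-peg}\\
u_x\sim r_j^\epsilon &\iff x_j=\epsilon. \label{edge-address}
\end{align}
We write $G_d$ for the graph $G(0)$ of the starting position $c=0$.
\end{defn}

The graph $G_d$ has $k+d(4k-2)$ vertices.  The counters at a site are
recorded only by the edges at the peg of that site.  Hence
\begin{equation} \label{hole-forgets}
G(c)-u_q \ =\ G_d-u_q \qquad\text{if $c(x)=0$ for all $x\neq q$}.
\end{equation}
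When the peg $u_q$ has been deleted, we say that the \defterm{hole} is
at~$q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The parity code, the moves, and the pegs} \label{code-section}

In this section we prove the main result, that the $k$ pegs of $G_d$ are
mutually pseudosimilar.

Let $\C$ be the code consisting of all pairs $(e,t)$, with
$e:\Omega\to\Ff_2^d$ and $t\in\Ff_2^d$, that satisfy the parity check
\begin{equation} \label{parity-check}
\sum_{x\in\Omega}e(x)\ =\ t.
\end{equation}
Given a codeword $(e,t)$, extend $e$ to all words by letting $e(w)$ be the
sum of $e(x)$ over the sites $x$ that begin with~$w$.  Then
\begin{equation} \label{flow}
e(w)=e(w0)+e(w1) \quad (|w|<d), \qquad\qquad e(\emptyset)=t.
\end{equation}
The codeword defines a permutation $\theta=\theta_{e,t}$ of the pegs, poles
and gates by
\begin{equation} \label{define-theta}
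\theta(u_x)=u_{x+t}, \qquad
\theta(r_j^\epsilon)=r_j^{\epsilon+t_j}, \qquad
\theta\bigl(g_j(w;a)\bigr)=g_j(w+t;a^*),
\end{equation}
where, for $|w|=l$, the pair $a^*$ is given by
\begin{equation} \label{define-star}
a^*_{b+t_{l+1}}\ =\ a_b+e(wb)_j \qquad (b\in\Ff_2).
\end{equation}
Adding the two equations \eqref{define-star} and using \eqref{flow}, we get
\begin{equation} \label{star-sum}
\overline{a^*}\ =\ \bar a+e(w)_j.
\end{equation}

\begin{prop} \label{transport-prop}
Let $(e,t)\in\C$, let $c$ be a position, and define the position $c'$ by
$c'(x+t)=c(x)+e(x)$.  Then $\theta_{e,t}$ is an isomorphism from $G(c)$
to~$G(c')$.
\end{prop}

\begin{proof}
The permutation $\theta$ preserves the index $j$ and acts on words by an
automorphism of the tree.  So it is enough to check that it preserves the
four conditions \eqref{edge-gates}--\eqref{edge-address}.

Consider $g_j(w;a)$ and $g_j(wb;a')$, where $|w|=l\leq d-2$.  By
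\eqref{translate-child}, their images are adjacent if and only if
$a^*_{b+t_{l+1}}=\overline{a'^*}$.  By \eqref{define-star} and
\eqref{star-sum}, this says that
$$
a_b+e(wb)_j\ =\ \bar a'+e(wb)_j,
$$
which is equivalent to \eqref{edge-gates}.

The images of $r_j^\epsilon$ and $g_j(\emptyset;a)$ are adjacent if and only
if $\epsilon+t_j=\bar a+e(\emptyset)_j$.  Since $e(\emptyset)=t$, this is
equivalent to \eqref{edge-root}.

If $|w|=d-1$, the images of $u_{wb}$ and $g_j(w;a)$ are adjacent in $G(c')$
if and only if $a^*_{b+t_d}=c'(wb+t)_j$, that is,
$$
a_b+e(wb)_j\ =\ c(wb)_j+e(wb)_j.
$$
This is equivalent to \eqref{edge-peg}.

Finally, $\theta$ adds $t_j$ to both sides of the condition in
\eqref{edge-address}.
\end{proof}

For each site $p$, define the subcode
$$
\C_p\ =\ \{(e,t)\in\C \ :\ e(x)=0 \text{ for all } x\neq p\}.
$$
For every $t$ there is exactly one codeword $(e,t)$ in $\C_p$, namely the
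one with $e(p)=t$.  The \defterm{move} $[p,q]$ is the permutation
$\theta_{e,t}$ given by the codeword of $\C_p$ with $t=p+q$.  It turns over
the counters at $p$ whose indices $j$ satisfy $p_j\neq q_j$, and then
translates the whole position so that $p$ arrives at~$q$.

\begin{prop} \label{move-prop}
For all sites $p$ and $q$, the move $[p,q]$ restricts to an isomorphism
from $G_d-u_p$ to $G_d-u_q$.
\end{prop}

\begin{proof}
By Proposition~\ref{transport-prop}, the move is an isomorphism from $G_d$
to $G(c')$, where $c'(q)=p+q$ and $c'$ vanishes elsewhere.  It sends $u_p$
to~$u_q$.  Now apply \eqref{hole-forgets}.
\end{proof}

\begin{example} \label{move-example}
Take $d=2$, $p=00$ and $q=10$, so that $t=10$.  The move $[p,q]$
interchanges $r_1^0$ with $r_1^1$, and it acts on the gates with $j=1$ by
\begin{align*}
g_1\bigl(\emptyset;(a_0,a_1)\bigr) &\mapsto
  g_1\bigl(\emptyset;(a_1,a_0+1)\bigr),\\
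g_1\bigl(0;(a_0,a_1)\bigr) &\mapsto g_1\bigl(1;(a_0+1,a_1)\bigr),\\
g_1\bigl(1;(a_0,a_1)\bigr) &\mapsto g_1\bigl(0;(a_0,a_1)\bigr).
\end{align*}
The peg $u_{00}$ is adjacent to the two gates $g_1(0;a)$ with $a_0=0$.
These are sent to gates that are not adjacent to $u_{10}$.  Thus the move
is an isomorphism of cards, but not an automorphism of~$G_2$.
\end{example}

It remains to show that no other permutation can do what the moves fail to
do.  The point is that when all pegs are present, they determine the output
of every circuit.

\begin{prop} \label{rigid-prop}
If $d\geq4$, then every automorphism of $G_d$ fixes every peg.
\end{prop}

\begin{proof}
A gate has degree at most~$6$, a peg has degree $3d$, and a pole has degree
$2^{d-1}+2$.  For $d\geq4$ the last two numbers are distinct and greater
than~$6$.  Hence an automorphism $\gamma$ preserves each of the three kinds
of vertex.

Let $Z_d$ be the set of pegs, and for $0\leq l<d$ put
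$$
Z_l\ =\ \bigl\{g_j\bigl(w;(0,0)\bigr) \ :\ 1\leq j\leq d,\ |w|=l\bigr\}.
$$
We claim that $Z_l$ is the set of gates having two neighbours in $Z_{l+1}$.
Indeed, a gate $g_j(w;a)$ with $|w|=l$ has one neighbour in $Z_{l+1}$ for
each $b$ such that $a_b=0$.  A gate with $|w|=l+2$ has at most one
neighbour in $Z_{l+1}$, and the remaining gates have none.  This proves the
claim.  By downward induction, $\gamma$ preserves every~$Z_l$.

The poles with a neighbour in $Z_0$ are $r_1^0,\dots,r_d^0$.  So there is a
permutation $\pi$ of $\{1,\dots,d\}$ with $\gamma(r_j^0)=r_{\pi(j)}^0$.
Since $u_x$ is adjacent to $r_j^0$ exactly when $x_j=0$, the action of
$\gamma$ on the pegs is given by permuting the coordinates of the sites
according to~$\pi$.  In particular, $\gamma$ fixes the peg at the zero
site.

Now fix $l$ with $1\leq l<d$, and consider the paths whose successive
vertices lie in $Z_l,Z_{l+1},\dots,Z_d$.  Those that start at
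$g_j(w;(0,0))$ end at exactly the pegs $u_x$ for which $x$ begins with~$w$.
Thus two pegs can be reached by such paths from a common vertex if and only
if their sites agree in the first $l$ coordinates, and $\gamma$ preserves
this relation.  It follows that $\pi$ preserves the subspace
$\{x: x_1=\dots=x_l=0\}$, and hence the set $\{1,\dots,l\}$.  As this holds
for every~$l$, the permutation $\pi$ is the identity.
\end{proof}

Propositions~\ref{move-prop} and~\ref{rigid-prop} are the two conditions of
Definition~\ref{define-pseudo}.  We have therefore proved:

\begin{thm} \label{main-thm}
Let $k=2^d$ with $d\geq4$.  The graph $G_d$ has $k+(4k-2)\log_2k$ vertices,
and its $k$ pegs are mutually pseudosimilar.
\end{thm}

\begin{cor} \label{main-cor} \quad
\begin{enumerate}
\item For every $k\geq9$ we have $k\leq f(k)\leq 8k\log_2k+10k$.  In
particular,
$$
\lim_{k\to\infty}\frac{\log f(k)}{\log k}\ =\ 1.
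$$
\item For every $n\geq272$ there is a graph of order $n$ with more than
$n/(8\log_2n+10)$ mutually pseudosimilar vertices.
\end{enumerate}
\end{cor}

\begin{proof}
The order of $G_d$ is at most $2^d(4d+1)$.  For (1), take
$d=\lceil\log_2k\rceil\geq4$ and choose any $k$ pegs; here $2^d<2k$ and
$d<\log_2k+1$.

For (2), let $d$ be the largest integer with $2^d(4d+1)\leq n$.  Then
$4\leq d\leq\log_2n$ and $2^{d+1}(4d+5)>n$, so $2^d>n/(8\log_2n+10)$.  Add
isolated vertices to $G_d$ until its order is~$n$.  This affects neither
condition of Definition~\ref{define-pseudo}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The game with sockets} \label{socket-section}

A peg of $G_d$ reads its counters one at a time.  It can instead read a
whole group of counters through a single edge, if we provide a vertex for
every possible state of the group.  This lowers the degree of the pegs and
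enlarges the graph.

Fix $D\geq1$ and $d\geq\max(D,2)$.  Partition $\{1,\dots,d\}$ into nonempty
sets $J_1,\dots,J_D$, each of size at most $\lceil d/D\rceil$.  To the
board $H$ we add, for each site~$x$,
\begin{itemize}
\item a \defterm{post} $s_x$;
\item a \defterm{socket} $y(x,i,v)$ for each $1\leq i\leq D$ and each
$v\in\Ff_2^{J_i}$;
\item a peg $u_x$.
\end{itemize}
The post $s_x$ is joined to all the sockets at $x$ and to the poles
$r_j^{x_j}$ for $1\leq j\leq d$.  The peg $u_x$ is joined to the $D$
sockets $y(x,i,0)$ and to nothing else.  Sockets are joined to gates by the
rule
\begin{equation} \label{edge-socket}
y(wb,i,v)\sim g_j(w;a) \iff j\in J_i \text{ and } a_b=v_j
\qquad (|w|=d-1).
\end{equation}
Since $2^{|J_i|}\leq2k^{1/D}$, the number $n_0$ of vertices so far satisfies
\begin{equation} \label{socket-count}
n_0\ \leq\ 4dk+2k+2Dk^{1+1/D}.
\end{equation}

The kinds of vertex can no longer be told apart by their degrees alone, so
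we label them.  Add four \defterm{markers} $m_1,m_2,m_3,m_4$, joined
respectively to all gates, all poles, all posts and all sockets.  Then
attach $in_0$ new vertices of degree~$1$ to $m_i$, for $1\leq i\leq4$.  The
resulting graph $G_{d,D}$ has order $11n_0+4$, and its pegs have
degree~$D$.

\begin{prop} \label{socket-prop}
The pegs of $G_{d,D}$ are mutually pseudosimilar.
\end{prop}

\begin{proof}
Let $p,q$ be sites, and let $(e,t)$ be the codeword of $\C_p$ with
$t=p+q$.  Define the move $[p,q]$ on pegs, poles and gates by
\eqref{define-theta}.  Let it fix the markers and their neighbours of
degree~$1$, and put
$$
s_x\mapsto s_{x+t}, \qquad
y(x,i,v)\mapsto y\bigl(x+t,\,i,\,v+e(x)|_{J_i}\bigr).
$$
By Proposition~\ref{transport-prop}, this permutation is an automorphism of
the board.  It plainly preserves the edges at posts and at markers.  It
preserves \eqref{edge-socket} because it adds $e(wb)_j$ to both $a_b$
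and~$v_j$.  For $x\neq p$ we have $e(x)=0$, so it carries $N(u_x)$ onto
$N(u_{x+t})$.  Hence it restricts to an isomorphism from $G_{d,D}-u_p$ to
$G_{d,D}-u_q$.

Now let $\gamma$ be an automorphism of $G_{d,D}$.  The degree of $m_i$ lies
strictly between $in_0$ and $(i+1)n_0$, and every vertex other than a
marker has degree at most~$n_0$.  So $\gamma$ fixes each marker.  The
gates, poles, posts and sockets are the neighbours of degree greater
than~$1$ of the respective markers.  The pegs are the vertices that are
neither markers nor adjacent to markers.  Thus $\gamma$ preserves each of
these five sets.

We follow the proof of Proposition~\ref{rigid-prop}, now taking $Z_d$ to be
the set of sockets $y(x,i,0)$.  These are the neighbours of the pegs, so
$\gamma$ preserves~$Z_d$.  By \eqref{edge-socket}, a gate $g_j(w;a)$ with
$|w|=d-1$ has one neighbour in $Z_d$ for each $b$ such that $a_b=0$.  As
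before, it follows that $\gamma$ preserves every~$Z_l$, permutes the poles
$r_j^0$, and acts on the posts by a permutation $\pi$ of the coordinates.

Consider the paths that start at $g_j(w;(0,0))\in Z_l$, pass through
$Z_{l+1},\dots,Z_d$, and then step to a post.  They end at exactly the
posts $s_x$ for which $x$ begins with~$w$.  Hence $\pi$ again preserves
$\{1,\dots,l\}$ for every~$l$, and $\gamma$ fixes every post.  Finally,
$u_x$ is the only peg that has a common neighbour with~$s_x$, so $\gamma$
fixes every peg.
\end{proof}

For a given $k$ we may take $d=\max(D,2,\lceil\log_2k\rceil)$ and choose any
$k$ pegs.  Together with \eqref{socket-count}, this gives:

\begin{thm} \label{degree-thm}
Fix $D\geq1$.  For every $k$ there is a graph of order $O(k^{1+1/D})$ with
$k$ mutually pseudosimilar vertices of degree~$D$.  The implied constant
depends only on~$D$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

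\section{The cost of a hole} \label{overlap-section}

In both games, the different ways of refilling a hole differ only on a part
of the graph that belongs almost exclusively to that hole.  We now show
that this feature forces the orders of magnitude found above.

Let $U$ be a set of $k\geq2$ mutually pseudosimilar vertices in a graph~$G$.
A \defterm{system of moves} for $U$ is a choice of isomorphisms
$\phi_{v,u}:G-v\to G-u$ for all $u,v\in U$.  For fixed $u$, each of the $k$
sets
\begin{equation} \label{refillings}
\phi_{v,u}\bigl(N(v)\bigr) \qquad (v\in U)
\end{equation}
describes a way of adding a vertex to $G-u$ so as to recover a copy of~$G$.

\begin{defn} \label{define-overlap}
Let $B(u)$ be the set of vertices that belong to some but not all of the
sets \eqref{refillings}.  The \defterm{overlap} of the system of moves is
the largest number of sets $B(u)$, $u\in U$, that contain a common vertex.
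\end{defn}

\begin{lemma} \label{overlap-lemma}
Suppose that $G$ has order $n$ and that $U$ has a system of moves with
overlap at most~$\mu$.  Then $\mu n\geq k\log_2k$.  If the vertices of $U$
have degree $D\geq1$, then also $\mu n\geq k^{1+1/D}$.
\end{lemma}

\begin{proof}
Fix $u\in U$.  If $v$ and $v'$ give the same set in \eqref{refillings},
then $\phi_{v',u}^{-1}\circ\phi_{v,u}$ carries $N(v)$ onto $N(v')$.  It
therefore extends to an automorphism sending $v$ to~$v'$, and so $v=v'$.
Hence the $k$ sets \eqref{refillings} are distinct.  They agree outside
$B(u)$, so $k\leq2^{|B(u)|}$.

If the common degree is~$D$, then these sets all meet $B(u)$ in the same
number $D'\leq D$ of vertices.  Thus
$k\leq\binom{|B(u)|}{D'}\leq|B(u)|^D$.

Both assertions now follow from $\sum_{u\in U}|B(u)|\leq\mu n$.
\end{proof}

\begin{thm} \label{overlap-thm}
Fix $\mu\geq2$, and consider the graphs that contain $k$ mutually
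pseudosimilar vertices having a system of moves with overlap at most~$\mu$.
\begin{enumerate}
\item The least order of such a graph is $\Theta(k\log k)$.
\item If the $k$ vertices are required to have a fixed degree $D\geq1$,
then the least order is $\Theta(k^{1+1/D})$.
\end{enumerate}
\end{thm}

\begin{proof}
The lower bounds are given by Lemma~\ref{overlap-lemma}.  For the upper
bounds we use the graphs $G_d$ and $G_{d,D}$, with the move $[q,p]$ as the
isomorphism from the card of $u_q$ to the card of~$u_p$.

In $G_d$, this move carries $N(u_q)$ to the neighbourhood of $u_p$ in
$G(c)$, where $c(p)=p+q$.  As $q$ varies, that neighbourhood changes only
among the gates $g_j(w;a)$ for which $w$ is the parent of~$p$.  Each word
has two children, so the overlap is at most~$2$.

In $G_{d,D}$, the move carries $N(u_q)$ to a set of sockets at~$p$.  Hence
the sets $B(u_p)$ are pairwise disjoint.

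Passing to a subset of the pegs cannot increase the overlap.  The required
bounds for all $k$ thus follow as in Corollary~\ref{main-cor} and
Theorem~\ref{degree-thm}.
\end{proof}

Theorem~\ref{overlap-thm} gives no superlinear bound for $f(k)$ itself,
since the overlap is unrestricted there.  It remains open where $f(k)$ lies
between $k$ and $O(k\log k)$.  By Lemma~\ref{overlap-lemma}, in a family of
graphs with $O(k)$ vertices and $k$ mutually pseudosimilar ones, every
system of moves would need overlap at least a constant times $\log k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
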